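\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\FFD}{FFD}
\DeclareMathOperator{\FPD}{FPD}
\DeclareMathOperator{\FID}{FID}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\la}{\longrightarrow}
\newcommand{\qq}{\mathbb Q}
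\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\wl}{\widetilde\Lambda}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The finitistic dimensions of a commutative ring]
{The relations among the finitistic dimensions of a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1960 Bass suggested that the finitistic injective dimension of a
commutative ring is bounded by its finitistic projective dimension. A recent
example of Chen shows that this can fail by one. We prove that there is no
bound at all. There is a local integral domain, of Krull dimension one, whose
finitistic projective dimension is two and whose finitistic injective
dimension is infinite.

We deduce the complete list of relations among the big finitistic flat,
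projective and injective dimensions of commutative rings. A triple $(f,p,i)$
occurs if and only if $f\leq p$, $f\leq i$, and $i=0$ in case $p=0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Most rings have infinite global dimension, and it was realized in the 1950s
that one learns more by disregarding the modules whose resolutions never
stop. This can be done with flat, projective or injective resolutions, and so
a ring $R$ has three (big) \emph{finitistic dimensions}:
\begin{align*}
\FFD(R)&=\sup\{\fd M\mid \fd M<\infty\},\\
\FPD(R)&=\sup\{\pd M\mid \pd M<\infty\},\\
\FID(R)&=\sup\{\id M\mid \id M<\infty\}.
\end{align*}
Here $M$ runs over all nonzero $R$--modules. Throughout the article rings are
commutative and nonzero.

Projective and injective resolutions give the same global dimension, since
both measure the vanishing of $\Ext$. For the finitistic dimensions there is
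no such formal argument. In the noetherian case the three numbers are
nevertheless tightly linked.

\begin{thmInt}[Matlis \cite{Matlis}, Bass \cite{Bass62}, Raynaud and Gruson
\cite{RG}]\label{thm:old}
If $R$ is a noetherian ring, then
\[
\FFD(R)=\FID(R)\leq\FPD(R)=\dim R .
\]
\end{thmInt}

Part of this survives for arbitrary rings. One always has
$\FFD(R)\leq\FID(R)$ and $\FFD(R)\leq\FPD(R)$. Bass observed in
\cite[p.~487]{Bass60} that $\FPD(R)=0$ implies $\FID(R)=0$, and on the same
page he suggested that
\begin{equation}\label{eq:bass}
\FID(R)\leq\FPD(R)
\end{equation}
should be true of every commutative ring. He also gave an example with
$\FPD(R)>\FID(R)=0$, see \cite[Example~8.6]{Bass60}.

A counterexample to \eqref{eq:bass} was found in 2026 by Chen \cite{Chen}. It
is a square-zero extension of a Boolean ring, and it has $\FPD(R)=1$ and
$\FID(R)=2$. This leaves open the qualitative content of Bass's suggestion:
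\emph{if $\FPD(R)$ is finite, must $\FID(R)$ be finite?} One might hope that
\eqref{eq:bass} only needs a small correction. And since Chen's ring is
neither local nor reduced, one might hope that for local rings, or for
integral domains, it needs no correction at all.

There was a reason for wanting a positive answer. Gedrich and Gruenberg
\cite{GG} asked whether a bound on the injective dimensions of the projective
modules forces a bound on the projective dimensions of the injective modules.
For noncommutative rings it does not, by Chen and Ding \cite{ChenDing}. For
commutative rings this is known under hypotheses of coherence type, see Dai
and Zhang \cite{DaiZhang} and the references there. It would follow in
general if the finiteness of $\FPD(R)$ implied that of $\FID(R)$, as we
recall in Remark~\ref{R:GG}.

\subsection*{The result}

All of these hopes fail, and one ring is enough to show it.

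\begin{thmInt}\label{thm:main}
There exist a local integral domain $D$ of Krull dimension one, and a nonzero
element $t$ of its maximal ideal, for which the finitistic dimensions are as
follows:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\FFD$ & $\FPD$ & $\FID$\\
\hline
$D$ & $1$ & $2$ & $\infty$\\
$D/tD$ & $0$ & $1$ & $\infty$\\
\hline
\end{tabular}
\end{center}
\end{thmInt}

The values of $\FPD$ in the table are the smallest possible. Inequality
\eqref{eq:bass} holds for all rings with $\FPD=0$ and for all domains with
$\FPD\leq1$, see Corollary~\ref{C:small}.

With Theorem~\ref{thm:main} in hand we can say exactly what remains of
Theorem~\ref{thm:old} when the noetherian hypothesis is dropped. The three
relations recalled above are the only ones.

\begin{thmInt}\label{thm:triples}
Let $f,p,i\in\{0,1,2,\ldots,\infty\}$. The following are equivalent.
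\begin{enumerate}[\upshape(i)]
\item There is a commutative ring $R$ with $\FFD(R)=f$, $\FPD(R)=p$ and
$\FID(R)=i$.
\item We have $f\leq p$ and $f\leq i$, and if $p=0$ then $i=0$.
\end{enumerate}
\end{thmInt}

Let us explain where the gap comes from. Suppose we are given a long, bounded
complex of flat modules. It resolves a module only if its higher homology
vanishes. But if we map the complex into an injective module $J$, the result
is an injective resolution as soon as the higher homology has no nonzero maps
to $J$. We exhibit a class of modules, called \emph{thin}, which have no
nonzero maps to a suitable $J$ and which nonetheless suffice to compute
finite flat dimensions. We then build a ring containing all the thin cyclic
modules as ideals. This forces every module of finite flat dimension to be
flat. The long complexes of flat modules acquire extra homology in the
process, but $J$ does not see it.

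The closest earlier work is \cite{Chen}, where a family of quotients indexed
by the Cantor set is already used to control projective dimension. There the
family is faithfully flat over a hereditary ring, and the module of injective
dimension two is made from functions with countable support. Our other
ingredients are classical: the flat idempotent ideals of almost ring theory
\cite{GR}, subrings sharing an ideal with a valuation ring, and the
homological algebra of trivial extensions \cite{FGR}.

We should also say what is not proved here. The rings of
Theorem~\ref{thm:main} have the cardinality of the continuum, and we do not
decide whether \eqref{eq:bass} holds for countable rings or for coherent
rings. Nor do we answer the question of Gedrich and Gruenberg for commutative
rings. We only show that it cannot be reduced to a comparison of finitistic
dimensions valid for all rings.

\subsection*{Structure of the paper}

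Section~\ref{S:rem} lists the known results we use and draws some quick
consequences. Section~\ref{S:alg} studies two countable algebras. The first
provides the thin modules and the injective module $J$, and the second
provides the long complexes of flat modules. In Section~\ref{S:con} the two
are combined to form the domain $D$, and in Section~\ref{S:dim} we compute
its finitistic dimensions, proving Theorem~\ref{thm:main}. Finally
Section~\ref{S:triples} uses trivial extensions to adjust the dimensions one
at a time, and proves Theorem~\ref{thm:triples}.

\section{Reminders about finitistic dimensions}\label{S:rem}

Nothing in this section is new. Its purpose is to state precisely what we
take from the literature.

\subsection{The facts we will quote}

\begin{reminder}\label{R:facts}
Let $R$ be a ring.
\begin{enumerate}[\upshape(i)]
\item For every module $M$ we have
$\fd M=\id\Hom_{\mathbb Z}(M,\qq/\mathbb Z)$. Hence $\FFD(R)\leq\FID(R)$.
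\item If $\FPD(R)<\infty$, then every flat module has finite projective
dimension \cite[Proposition~6]{Jensen}. Hence $\FFD(R)\leq\FPD(R)$.
\item If $R$ is countable, then every flat module has projective dimension at
most one \cite{Simson}.
\item Suppose every flat $R$--module is projective. Then $R$ is a finite
product of local rings, every nonzero module has a simple submodule, and for
every sequence $a_1,a_2,\ldots$ in the Jacobson radical some product
$a_1a_2\cdots a_n$ vanishes \cite[Theorem~P]{Bass60}.
\item Let $t\in R$ be neither a unit nor a zero divisor, and let $M$ be a
nonzero $R/tR$--module. If $\pd_{R/tR}M=e<\infty$ then $\pd_RM=e+1$, and if
$\id_{R/tR}M=e<\infty$ then $\id_RM=e+1$. These are the first change of rings
theorems, see \cite[Section~4.3]{Weibel}.
\item Let $L$ be a module and let $e\geq1$. Suppose $M$ is the union of a
continuous well-ordered chain of submodules $M_\alpha$, with $M_0=0$ and
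$\Ext^e_R(M_{\alpha+1}/M_\alpha,L)=0$ for all $\alpha$. Then
$\Ext^e_R(M,L)=0$. This is Eklof's lemma \cite[Lemma~1]{ET}, applied to a
cosyzygy of $L$.
\item For every integer $p\geq1$, the free Boolean ring on $\aleph_{p-1}$
generators has global dimension $p$ \cite{Pierce}.
\end{enumerate}
\end{reminder}

\subsection{Easy consequences}

\begin{lemma}\label{L:nilp}
Let $\fn$ be a nilpotent ideal of a ring $R$, and let $G$ be a flat
$R$--module. Then $\pd_RG=\pd_{R/\fn}(G/\fn G)$.
\end{lemma}

\begin{proof}
As $G$ is flat, $\Ext^q_R(G,N)\cong\Ext^q_{R/\fn}(G/\fn G,N)$ for every
$R/\fn$--module $N$. And every $R$--module has a finite filtration whose
quotients are $R/\fn$--modules.
\end{proof}

The next lemma is the traditional way to bound $\FID$. The idea goes back to
\cite{Bass60,Bass62}.

\begin{lemma}\label{L:test}
Let $n\geq0$ be an integer. Suppose every nonzero $R$--module has a nonzero
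submodule which embeds in a module of projective dimension at most $n$. Then
$\FID(R)\leq n$.
\end{lemma}

\begin{proof}
Suppose $n<\id L=e<\infty$. The functor $\Ext^e_R(-,L)$ takes monomorphisms
to epimorphisms, so it kills all submodules of modules of projective
dimension at most $n$. By hypothesis and transfinite induction, every module
is the union of a continuous chain with quotients of this kind. By
Reminder~\ref{R:facts}(vi) the functor $\Ext^e_R(-,L)$ vanishes, a
contradiction.
\end{proof}

\begin{corollary}\label{C:small}
If $\FPD(R)=0$ then $\FID(R)=0$. If $R$ is a domain and $\FPD(R)\leq1$, then
$\FID(R)\leq1$.
\end{corollary}

\begin{proof}
Suppose $\FPD(R)=0$. By Reminder~\ref{R:facts}(ii) and (iv) every nonzero
module has a simple submodule. Applying this to the local factors of $R$ we
see that every simple module embeds in $R$. Now use Lemma~\ref{L:test} with
$n=0$.

Suppose $R$ is a domain with $\FPD(R)\leq1$. For every nonzero nonunit $a$,
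Reminder~\ref{R:facts}(v) gives $\FPD(R/aR)=0$. A nonzero $R$--module
contains either a copy of $R$, or a nonzero module over some $R/aR$. In the
second case it contains a simple submodule of $R/aR$, by the first paragraph.
Now use Lemma~\ref{L:test} with $n=1$.
\end{proof}

\begin{remark}\label{R:GG}
Suppose all projective $R$--modules have injective dimension at most $n$.
Then $\FPD(R)\leq n$, because a module $M$ of finite projective dimension $e$
has $\Ext^e_R(M,N)\neq0$ for some free module $N$. If moreover
$\FID(R)=m<\infty$, then every injective module $E$ has $\pd E\leq m$. Indeed,
the syzygy $\Omega^{m+1}E$ has finite injective dimension, so
$\Ext^{m+1}_R(E,\Omega^{m+1}E)=0$ and $\Omega^mE$ is projective.
\end{remark}

\section{Two countable algebras}\label{S:alg}

From now on $k=\qq$, and unadorned tensor products are over $k$. An infinite
tensor product of $k$--algebras is the union of the finite ones.

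\subsection{Thin modules}

\begin{notation}
For $i\geq1$ put $\Lambda_i=k[y_i,z_i]/(y_i,z_i)^2$. We write
\[
\Lambda=\bigotimes_{i\geq1}\Lambda_i,\qquad
\Lambda_{\leq j}=\bigotimes_{i\leq j}\Lambda_i,\qquad
\Lambda_{>j}=\bigotimes_{i>j}\Lambda_i .
\]
\end{notation}

\begin{defin}
A $\Lambda$--module is \emph{thin} if, for every $i\geq1$, at least one of
$y_i$ and $z_i$ annihilates it. A module over a $\Lambda$--algebra is thin if
it is thin over $\Lambda$.
\end{defin}

The article rests on the contrast between the next two lemmas. The first says
that, for one particular injective module, the thin modules are negligible.

\begin{lemma}\label{L:invisible}
Let $J$ be the injective hull of the $\Lambda$--module $\Lambda$. Then
$\Hom_\Lambda(N,J)=0$ for every thin module $N$.
\end{lemma}

\begin{proof}
The image of a nonzero map $N\la J$ would meet $\Lambda$ in a nonzero thin
ideal. But a nonzero element $\lambda\in\Lambda$ lies in some
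$\Lambda_{\leq j}$, and then $y_{j+1}\lambda$ and $z_{j+1}\lambda$ are both
nonzero.
\end{proof}

The second says that, for functors resembling a top $\Tor$, the thin modules
are all that matters. Recall that an additive functor is \emph{half exact} if
it takes short exact sequences to sequences exact in the middle.

\begin{lemma}\label{L:detect}
Let $T$ be a $k$--algebra and put $S=\Lambda\otimes T$. Let $\Theta$ be a
half exact functor from $S$--modules to abelian groups, which preserves
monomorphisms and filtered colimits. If $\Theta$ kills every thin cyclic
$S$--module, then $\Theta=0$.
\end{lemma}

\begin{proof}
We first show that $\Theta$ kills the cyclic modules
\begin{equation}\label{eq:Nj}
N_j=\Lambda_{>j}\otimes(T/\fb),
\end{equation}
where $j\geq0$, where $\fb$ is an ideal of $T$, and where $y_i$ and $z_i$ act
as zero for $i\leq j$.

Suppose $0\neq\xi\in\Theta(N_j)$. We construct quotient maps
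$N_j\la N_{j+1}\la\cdots$, with
\[
N_{n+1}=N_n/\gamma_{n+1}N_n\qquad\text{for some }
\gamma_{n+1}\in\{y_{n+1},z_{n+1}\},
\]
so that $\xi$ has nonzero image in every $\Theta(N_n)$. Assume $N_n$ has been
constructed. It is free over $\Lambda_{n+1}$, and the ideals $(y_{n+1})$ and
$(z_{n+1})$ of $\Lambda_{n+1}$ intersect in zero. Hence the map
\[
N_n\la (N_n/y_{n+1}N_n)\oplus(N_n/z_{n+1}N_n)
\]
is a monomorphism, and it stays one after applying $\Theta$. Therefore the
image of $\xi$ survives in one of the two summands, and we let that summand
be $N_{n+1}$.

Let $N_\infty$ be the colimit. Since $\Theta$ preserves filtered colimits,
$\xi$ has nonzero image in $\Theta(N_\infty)$. But $N_\infty$ is thin and
cyclic, and this contradiction shows that $\Theta(N_j)=0$.

Now let $M$ be a finitely presented $S$--module. For some $j$ we have
$M\cong\Lambda_{>j}\otimes M_0$, with $M_0$ a finitely generated module over
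$\Lambda_{\leq j}\otimes T$. The maximal ideal of $\Lambda_{\leq j}$ is
nilpotent and finitely generated, so $M_0$ has a finite filtration whose
quotients are finitely generated $T$--modules. After refining we may assume
the quotients are cyclic. Thus $M$ has a finite filtration with quotients of
the form \eqref{eq:Nj}, and $\Theta(M)=0$ by half exactness. Every module is
a filtered colimit of finitely presented ones, and the lemma follows.
\end{proof}

\subsection{Polynomials with rational exponents}

\begin{notation}\label{N:P}
For $i\geq1$ let $U_i$ be the algebra with basis the powers $x_i^r$, where
$r\geq0$ is rational. Let $\fm_i\subseteq U_i$ be the ideal spanned by the
$x_i^r$ with $r>0$. Put
\[
P=\bigotimes_{i\geq1}U_i,\qquad P_d=U_1\otimes\cdots\otimes U_d .
\]
We grade $P$ by $\deg x_i^r=r$. For $c>0$ we let $P^{>c}$ be the ideal
spanned by the monomials of degree \emph{strictly} greater than $c$.

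The ideal $\fm_i$ is the increasing union of the free modules $x_i^{1/n}U_i$,
and so it is flat. Hence
\[
Q^d_\bullet=(\fm_1\la U_1)\otimes\cdots\otimes(\fm_d\la U_d)
\]
is a flat resolution of $k$ over $P_d$, concentrated in homological degrees
$0,\ldots,d$.
\end{notation}

For a $P_d$--module $N$, the complex $N\otimes_{P_d}Q^d_\bullet$ can be
formed in $d$ steps, by tensoring over $U_i$ with the complex of flat modules
$\fm_i\la U_i$ for $i=1,\ldots,d$. Each step preserves quasi-isomorphisms.

\begin{lemma}\label{L:tor}
Let $d\geq1$ be an integer.
\begin{enumerate}[\upshape(i)]
\item Let $N$ be a $P_d$--module on which $x_1$ acts injectively, and assume
$\fm_1N=N$. Then $\Tor^{P_d}_q(N,k)=0$ for all $q$.
\item For every $c>0$ and every $q\geq1$ we have
$\Tor^{P_d}_q(P/P^{>c},k)=0$.
\item The algebra $W_d=P_d/\big(x_1^{1/d},\ldots,x_d^{1/d}\big)$ is a
quotient of $P/P^{>1}$, and $\Tor^{P_d}_d(W_d,k)\cong k$.
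\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $N\otimes_{U_1}\fm_1$ is the colimit of the modules
$N\otimes_{U_1}x_1^{1/n}U_1$, each of which maps injectively to $N$. The
union of the images is $\fm_1N=N$. So the complex is already acyclic after
the first of the $d$ steps.

Now for (ii). Since $P$ is free over $U_1$, we have
\[
\Tor_1^{U_1}(P/P^{>c},k)\cong(P^{>c}\cap\fm_1P)/\fm_1P^{>c}.
\]
This vanishes: a monomial of degree greater than $c$, in which $x_1$ occurs,
can be divided by a small power of $x_1$ and still have degree greater than
$c$. The first step therefore gives a complex quasi-isomorphic to
$P'/(P')^{>c}$, where $P'=\bigotimes_{i\geq2}U_i$. This has the same form as
the module we started with, and we repeat the argument with
$x_2,\ldots,x_d$.

For (iii), map $P$ onto $W_d$ by sending $\fm_i$ to zero for all $i>d$. A
monomial in $x_1,\ldots,x_d$ of degree greater than $1$ has an exponent
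greater than $1/d$, so $P^{>1}$ maps to zero. The sequence
$x_1^{1/d},\ldots,x_d^{1/d}$ is regular in $P_d$ and acts as zero on $k$, and
its Koszul complex gives $\Tor^{P_d}_d(W_d,k)\cong k$.
\end{proof}

\section{The construction of the domain}\label{S:con}

In this section and the next we put
\[
T=P/P^{>1},\qquad S=\Lambda\otimes T .
\]
The algebra $S$ is countable, and it is generated over $k$ by nilpotent
elements, so it has exactly one prime ideal. Let $\mathcal A$ be the set of
all ideals $\fa\subseteq S$ for which $S/\fa$ is thin. We want $D/tD$ to be a
nilpotent thickening of $S$, containing a copy of $S/\fa$ for every
$\fa\in\mathcal A$.

\subsection{The definition}

We proceed in three steps. The first introduces a variable for each
$\fa\in\mathcal A$, the second lifts $\Lambda$ to a domain, and the third
passes to a subring.

\begin{construction}\label{C:A}
Let $C=P[\,t,\ w_\fa\ (\fa\in\mathcal A)\,]$ be the polynomial ring over $P$
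in the indicated variables. Extend the grading of $P$ by
\[
\deg w_\fa=2,\qquad\deg t=4 .
\]
The ring $C$ is a domain, and we let $F$ be its field of fractions. For
$0\neq a\in C$ let $v(a)$ be the least degree of a monomial occurring in $a$.
This extends to a valuation $v$ on $F$, and we write
$F^{>c}=\{a\in F\mid v(a)>c\}$, with $v(0)=\infty$. Put
\[
I=F^{>3},\qquad A=C+I .
\]
The valuation ring of $v$ contains $C$ as a subring and $I$ as an ideal.
Hence $A$ is a subring of $F$, and $I$ is an ideal of $A$. We have $t\in I$
and $A[1/t]=F$. Listing the monomials of degree at most $3$, we find
\begin{equation}\label{eq:AmodI}
A/I\;=\;C/(C\cap I)\;=\;P/P^{>3}\ \oplus\ \bigoplus_{\fa\in\mathcal A}Tw_\fa .
\end{equation}
In this ring all the products $w_\fa w_\fb$ vanish.
\end{construction}

\begin{construction}\label{C:lift}
In an algebraic closure of $F$ choose elements $\theta_i$, for $i\geq1$, with
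$\theta_i^3=t-i$. Let $K=F(\theta_1,\theta_2,\ldots)$.

The field $F$ is a rational function field in $t$, over a field of
characteristic zero. The place $t=i$ is unramified in
$F(\theta_1,\ldots,\theta_{i-1})$, because the elements $t-j$ with $j<i$ are
units there. So $X^3-(t-i)$ is irreducible over that field, by Eisenstein's
criterion. It follows that the finite products $\prod\theta_i^{e_i}$, with
$0\leq e_i\leq2$, form a basis of $K$ over $F$.

Put $\tilde y_i=t\theta_i$ and $\tilde z_i=t\theta_i^2$. Then
\begin{equation}\label{eq:rel}
\tilde y_i^2=t\tilde z_i,\qquad
\tilde y_i\tilde z_i=t^2(t-i),\qquad
\tilde z_i^2=t(t-i)\tilde y_i .
\end{equation}
Let $\mathcal B$ be the set of finite products $\prod\mu_i$ with
$\mu_i\in\{1,\tilde y_i,\tilde z_i\}$. It is a basis of $K$ over $F$, and
\eqref{eq:rel} shows that
\[
\wl=\bigoplus_{\mu\in\mathcal B}k[t]\mu
\qquad\text{and}\qquad
D'=\bigoplus_{\mu\in\mathcal B}A\mu
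\]
are subrings of $K$. It also shows that $\wl/t\wl\cong\Lambda$, with
$\tilde y_i$ and $\tilde z_i$ going to $y_i$ and $z_i$. We have
$D'\cong\wl\otimes_{k[t]}A$ and $t\in I$, and therefore \eqref{eq:AmodI}
gives
\begin{equation}\label{eq:DmodI}
D'/ID'\;=\;\Lambda\otimes(A/I)\;=\;
\big(\Lambda\otimes P/P^{>3}\big)\ \oplus\ \bigoplus_{\fa\in\mathcal A}Sw_\fa .
\end{equation}
\end{construction}

\begin{defin}\label{D:D}
We let $D\subseteq D'$ be the inverse image of the subring
\[
\big(\Lambda\otimes P/P^{>3}\big)\ \oplus\ \bigoplus_{\fa\in\mathcal A}\fa w_\fa
\]
of \eqref{eq:DmodI}. Until the end of Section~\ref{S:dim} we write $R=D/tD$.
\end{defin}

The ring $D$ contains $\wl$, $P$ and $ID'$. In particular $R$ is an algebra
over $\Lambda\otimes P$. The map $A\la A/(A\cap F^{>1})=T$ induces a ring
homomorphism $D'\la S$. Its restriction to $D$ is surjective, and we denote
it by
\[
\pi\colon D\la S .
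\]

\subsection{Its basic properties}

The three lemmas below are all that we will need to know about $D$.

\begin{lemma}\label{L:basic}
The map $\pi$ induces a surjection $R\la S$ with nilpotent kernel, and
$D[1/t]$ is the field $K$. Consequently $R$ is a local ring of Krull
dimension zero, and $D$ is a local domain of Krull dimension one.
\end{lemma}

\begin{proof}
The kernel of $\pi$ is $\fn=D\cap\bigoplus_\mu F^{>1}\mu$, and it contains
$t$. The structure constants of the basis $\mathcal B$ lie in $k[t]$, where
$v$ is nonnegative. Since $v(t)=4$ we have $F^{>7}=tI$, and therefore
\[
\fn^7\subseteq\bigoplus_{\mu\in\mathcal B}F^{>7}\mu=tID'\subseteq tD .
\]
This proves the first assertion. Next, $tD'\subseteq ID'\subseteq D$ gives
$D[1/t]=D'[1/t]=\bigoplus_\mu F\mu=K$.

Because $S$ has exactly one prime ideal, so does $R$. And because $D[1/t]$ is
a field, every nonzero prime ideal of $D$ contains $t$. Hence $D$ has exactly
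one nonzero prime ideal.
\end{proof}

Via $\pi$ we regard every $S$--module as an $R$--module.

\begin{lemma}\label{L:embed}
Every thin cyclic $S$--module is isomorphic to an ideal of $R$.
\end{lemma}

\begin{proof}
Let $\fa\in\mathcal A$. The element $tw_\fa$ lies in $I\subseteq D$, and we
compute the annihilator of its class in $R$. Let $a\in D$. As we are working
inside a field, $atw_\fa\in tD$ if and only if $aw_\fa\in D$. Now $aw_\fa$
belongs to $D'$, and its image in \eqref{eq:DmodI} is $\pi(a)w_\fa$. By
Definition~\ref{D:D}, it belongs to $D$ if and only if $\pi(a)\in\fa$. The
ideal of $R$ generated by $tw_\fa$ is therefore isomorphic to $S/\fa$.
\end{proof}

\begin{lemma}\label{L:homology}
Let $J$ be as in Lemma~\ref{L:invisible}. For all $d\geq1$ and all $q\geq2$
we have
\[
\Hom_\Lambda\big(\Tor_q^{P_d}(R,k),\,J\big)=0 .
\]
\end{lemma}

\begin{proof}
The element $x_1$ acts injectively on $I$. Moreover $\fm_1I=I$: if $v(a)>3$,
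then $v(x_1^{-r}a)>3$ for small $r>0$. Apply Lemma~\ref{L:tor}(i) to $I$, and
Lemma~\ref{L:tor}(ii) to the summands in \eqref{eq:AmodI}. We obtain
$\Tor^{P_d}_q(A,k)=0$ for $q\geq1$. The same is then true of $D'$, which as a
$P$--module is a direct sum of copies of $A$.

Definition~\ref{D:D} gives an exact sequence of $\wl\otimes P$--modules
\[
0\la D\la D'\la\bigoplus_{\fa\in\mathcal A}S/\fa\la0 .
\]
So for $q\geq1$ there are isomorphisms of $\wl$--modules
\[
\Tor_q^{P_d}(D,k)\cong\bigoplus_{\fa\in\mathcal A}\Tor^{P_d}_{q+1}(S/\fa,k).
\]
An element of $\wl$ which annihilates $S/\fa$ also annihilates the
corresponding summand on the right. Hence, for $q\geq1$, the module
$\Tor_q^{P_d}(D,k)$ is a direct sum of thin $\Lambda$--modules.

Now let $q\geq2$. From $0\la D\stackrel{t}{\la}D\la R\la0$ we get an exact
sequence of $\Lambda$--modules
\[
\Tor_q^{P_d}(D,k)\la\Tor_q^{P_d}(R,k)\la\Tor_{q-1}^{P_d}(D,k).
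\]
By Lemma~\ref{L:invisible} the exact functor $\Hom_\Lambda(-,J)$ kills the
outer terms, and so it kills the middle one.
\end{proof}

\section{The finitistic dimensions of $D/tD$ and of $D$}\label{S:dim}

We treat $R=D/tD$ first. The passage from $R$ to $D$ will only use that
$D[1/t]$ is a field.

\subsection{The ring $D/tD$}

\begin{prop}\label{P:flat}
Every $R$--module of finite flat dimension is flat, and every flat
$R$--module has projective dimension at most one. We have $\FFD(R)=0$ and
$\FPD(R)=1$.
\end{prop}

\begin{proof}
Suppose $G$ is an $R$--module with $1\leq\fd G=e<\infty$, and put
$\Theta=\Tor^R_e(-,G)$. This functor is half exact and preserves filtered
colimits. It preserves monomorphisms because $\Tor^R_{e+1}(-,G)=0$. As
$\Theta(R)=0$, Lemma~\ref{L:embed} shows that $\Theta$ kills the thin cyclic
$S$--modules. By Lemma~\ref{L:detect} it kills all $S$--modules. The kernel
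of $R\la S$ is nilpotent, so $\Theta$ kills all $R$--modules. This
contradicts $\fd G=e$, and proves the first assertion.

The second follows from Lemma~\ref{L:nilp} and Reminder~\ref{R:facts}(iii),
because $S$ is countable. Thus $\FFD(R)=0$ and $\FPD(R)\leq1$.

The elements $y_i$ lie in the maximal ideal of $R$, and none of the products
$y_1y_2\cdots y_n$ vanishes, even in $S$. By Reminder~\ref{R:facts}(iv) some
flat module is not projective. Hence $\FPD(R)=1$.
\end{proof}

\begin{prop}\label{P:inj}
For every integer $e\geq1$ there is an $R$--module of injective dimension
exactly $e$. In particular $\FID(R)=\infty$.
\end{prop}

\begin{proof}
Put $d=e+1$. With $Q^d_\bullet$ as in Notation~\ref{N:P}, form the cochain
complex of $R$--modules
\[
E^\bullet=\Hom_\Lambda\big(R\otimes_{P_d}Q^d_\bullet,\,J\big).
\]
It is concentrated in degrees $0,\ldots,d$. For every $R$--module $M$,
adjunction gives
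\[
\Hom_R(M,E^\bullet)\cong\Hom_\Lambda\big(M\otimes_{P_d}Q^d_\bullet,\,J\big).
\]
The terms of $Q^d_\bullet$ are flat over $P_d$, and $J$ is injective over
$\Lambda$. Hence each $E^q$ is an injective $R$--module, and
\begin{equation}\label{eq:coh}
H^q\big(\Hom_R(M,E^\bullet)\big)\cong
\Hom_\Lambda\big(\Tor^{P_d}_q(M,k),\,J\big).
\end{equation}

Take $M=R$ in \eqref{eq:coh}. Lemma~\ref{L:homology} tells us that
$E^\bullet$ is exact in all degrees $q\geq2$. If $L$ is the kernel of
$E^1\la E^2$, we therefore have an injective resolution
\[
0\la L\la E^1\la E^2\la\cdots\la E^d\la0 ,
\]
and $\id L\leq d-1=e$.

Now take $M=\Lambda\otimes W_d$. By Lemma~\ref{L:tor}(iii) this is a quotient
of $S$, hence an $R$--module, and $\Tor^{P_d}_d(M,k)\cong\Lambda$. From
\eqref{eq:coh} we obtain
\[
\Ext^e_R(M,L)\cong H^d\big(\Hom_R(M,E^\bullet)\big)\cong
\Hom_\Lambda(\Lambda,J)\neq0 .
\]
Thus $\id L=e$.
\end{proof}

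\subsection{The proof of Theorem~\ref{thm:main}}

Propositions~\ref{P:flat} and~\ref{P:inj} give the second row of the table.
For the first row we need two more lemmas.

\begin{lemma}\label{L:Dflat}
A $D$--module of finite flat dimension has flat dimension at most one.
\end{lemma}

\begin{proof}
Let $G$ be a first syzygy of such a module. It is torsion-free and has finite
flat dimension, and we must show that it is flat. Since $t$ acts injectively
on $G$, for every $R$--module $M$ we have
\[
\Tor_q^D(M,G)\cong\Tor_q^R(M,G/tG).
\]
Therefore $G/tG$ has finite flat dimension over $R$, and it is flat by
Proposition~\ref{P:flat}. The same isomorphism now shows that
$\Tor_1^D(-,G)$ kills all $R$--modules, and hence all modules annihilated by
a power of $t$. As $D[1/t]$ is a field, every nonzero ideal $\fb\subseteq D$
contains a power of $t$. Thus $\Tor_1^D(D/\fb,G)=0$ for all ideals $\fb$, and
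$G$ is flat.
\end{proof}

\begin{lemma}\label{L:Dpd}
Every flat $D$--module $G$ has projective dimension at most one.
\end{lemma}

\begin{proof}
For an $R$--module $M$ we have $\Ext^2_D(G,M)\cong\Ext^2_R(G/tG,M)$, and this
vanishes by Proposition~\ref{P:flat}. Hence
\begin{equation}\label{eq:ext2}
\Ext^2_D(G,M)=0\qquad\text{whenever $M$ is annihilated by a power of $t$.}
\end{equation}

Choose an exact sequence $0\la N\la G_1\la G_0\la G\la0$ with $G_0$ and $G_1$
free. It suffices to prove that $\Ext_D^2(G,N)=0$, since then $N\la G_1$
splits and $G_1/N$ is projective.

The ideal $\bigcap_nt^nD$ is a proper $K$--subspace of $K$, so it is zero.
Therefore $N$ embeds in its completion $\widehat N=\varprojlim N/t^nN$. Apply
$\Ext_D^*(G,-)$ to the exact sequence
\[
0\la\widehat N\la\prod_{n\geq1}N/t^nN
\xrightarrow{\ 1-\text{shift}\ }\prod_{n\geq1}N/t^nN\la0 .
\]
By \eqref{eq:ext2} we obtain
$\Ext^2_D(G,\widehat N)\cong\varprojlim^1\Ext^1_D(G,N/t^nN)$. The maps in
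this inverse system are surjective, again by \eqref{eq:ext2}. Hence
$\Ext^2_D(G,\widehat N)=0$.

Finally, $t$ acts injectively on $\widehat N$, and
$N/tN\la\widehat N/t\widehat N$ is an isomorphism. So $t$ acts bijectively on
$\widehat N/N$, which makes it a vector space over $K$. It follows that
\[
\Ext^1_D(G,\widehat N/N)\cong\Ext^1_K(K\otimes_DG,\widehat N/N)=0 .
\]
The exact sequence
$\Ext^1_D(G,\widehat N/N)\la\Ext^2_D(G,N)\la\Ext^2_D(G,\widehat N)$ completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{L:basic}, $D$ is a local domain of Krull dimension one, and $t$
lies in its maximal ideal. Lemmas~\ref{L:Dflat} and~\ref{L:Dpd} give
$\FFD(D)\leq1$ and $\FPD(D)\leq2$. The $D$--module $R$ has flat dimension
one, so $\FFD(D)=1$. And Reminder~\ref{R:facts}(v), applied to the
$R$--modules provided by Propositions~\ref{P:flat} and~\ref{P:inj}, gives
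$\FPD(D)\geq2$ and $\FID(D)=\infty$.
\end{proof}

\section{The triples that occur}\label{S:triples}

Let us call $\big(\FFD(R),\FPD(R),\FID(R)\big)$ the \emph{type} of a ring
$R$. We have just constructed a ring of type $(0,1,\infty)$. In this section
we construct rings of types $(0,1,i)$ and $(0,p,0)$, and then take products.

\subsection{Two trivial extensions}

If $B$ is a ring and $X$ is a $B$--module, then $B\ltimes X$ denotes the ring
$B\oplus X$ in which $X$ is an ideal of square zero. We regard $B$--modules
as modules over $B\ltimes X$ by letting $X$ act as zero. Every module over
$B\ltimes X$ is then an extension of two $B$--modules. The change of rings
arguments below are of a standard kind, compare \cite[Section~4]{FGR} and
\cite[Section~3]{Chen}.

\begin{remark}\label{R:flats}
The projective dimensions of the flat modules take the same set of values
over $B\ltimes X$ as over $B$. This follows from Lemma~\ref{L:nilp}, since a
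flat $B$--module $G$ is the reduction modulo $X$ of the flat module
$(B\ltimes X)\otimes_BG$.
\end{remark}

\begin{prop}\label{P:01i}
For every integer $i\geq1$ there is a local ring of Krull dimension zero and
of type $(0,1,i)$.
\end{prop}

\begin{proof}
Let $R=D/tD$. For each ideal $\fb\subseteq R$ choose an $i$th syzygy
$\Omega^i(R/\fb)$ in a free resolution, and put
\[
X=R\oplus\bigoplus_{\fb}\Omega^i(R/\fb),\qquad R'=R\ltimes X .
\]
The ring $R'$ is local of Krull dimension zero. By Baer's criterion, an
$R$--module $L$ satisfies
\begin{equation}\label{eq:baer}
\id_RL\leq i\quad\Longleftrightarrow\quad
\Ext^q_R(X,L)=0\text{ for all }q\geq1 .
\end{equation}

Let $G$ be an $R'$--module of finite flat dimension. For $q\geq1$ the
sequence $0\la X\la R'\la R\la0$ gives
$\Tor^{R'}_{q+1}(R,G)\cong\Tor^{R'}_q(X,G)$, and the right-hand side has
$\Tor_q^{R'}(R,G)$ as a direct summand. By descending induction
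$\Tor_q^{R'}(R,G)=0$ for all $q\geq1$. Therefore
\[
\Tor^{R'}_q(N,G)\cong\Tor^R_q(N,G/XG)
\]
for every $R$--module $N$. We deduce that $G/XG$ has finite flat dimension
over $R$, so it is flat by Proposition~\ref{P:flat}, and so $G$ is flat over
$R'$. Hence $\FFD(R')=0$, and Remark~\ref{R:flats} gives $\FPD(R')=1$.

Next let $L'$ be an $R'$--module of finite injective dimension. For $q\geq1$
we have $\Ext_{R'}^{q+1}(R,L')\cong\Ext^q_{R'}(X,L')$, and the right-hand
side has $\Ext^q_{R'}(R,L')$ as a direct summand. By descending induction
both $\Ext^q_{R'}(R,L')$ and $\Ext^q_{R'}(X,L')$ vanish for all $q\geq1$. Put
$L=\Hom_{R'}(R,L')$. The first vanishing gives
\[
\Ext^q_{R'}(N,L')\cong\Ext^q_R(N,L)
\]
for every $R$--module $N$. The second, together with \eqref{eq:baer}, then
gives $\id_RL\leq i$. Hence $\id_{R'}L'\leq i$, and $\FID(R')\leq i$.

Finally, Proposition~\ref{P:inj} provides an $R$--module $L$ with $\id_RL=i$.
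By \eqref{eq:baer} we have $\Ext^q_R(R',L)=0$ for $q\geq1$. Therefore
\[
\Ext^q_{R'}\big(N,\Hom_R(R',L)\big)\cong\Ext^q_R(N,L)
\]
for every $R'$--module $N$, and $\Hom_R(R',L)$ has injective dimension
exactly $i$ over $R'$.
\end{proof}

\begin{prop}\label{P:0p0}
For every $p$ with $1\leq p\leq\infty$ there is a ring of type $(0,p,0)$.
\end{prop}

\begin{proof}
For finite $p$ let $B_p$ be the free Boolean ring on $\aleph_{p-1}$
generators, and let $B_\infty$ be the free Boolean ring on $\aleph_\omega$
generators. All modules over these rings are flat, and we claim that
$\FPD(B_p)=p$. For finite $p$ this is Reminder~\ref{R:facts}(vii). For every
finite $n$ the ring $B_\infty$ is a nonzero free $B_n$--module, so extension
of scalars preserves projective dimension. The case $p=\infty$ follows.

Put $B=B_p$, let $X$ be the direct sum of the modules $B/\fb$ over all ideals
$\fb\subseteq B$, and let $R'=B\ltimes X$. Every nonzero $R'$--module
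contains a nonzero cyclic $B$--module, and every cyclic $B$--module embeds in
$R'$. Lemma~\ref{L:test} gives $\FID(R')=0$, and then $\FFD(R')=0$ by
Reminder~\ref{R:facts}(i). In particular the modules of finite projective
dimension are flat, and Remark~\ref{R:flats} gives $\FPD(R')=\FPD(B)=p$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:triples}}

That (i) implies (ii) is the combination of Reminder~\ref{R:facts}(i),
Reminder~\ref{R:facts}(ii) and Corollary~\ref{C:small}.

Conversely, let $(f,p,i)$ satisfy (ii). If $p=0$ then the triple is
$(0,0,0)$, which is the type of a field. Assume therefore that $p\geq1$, and
choose three rings as follows.
\begin{enumerate}[\upshape(a)]
\item $R_1$ is the polynomial ring over $k$ in $f$ variables, countably many
if $f=\infty$. It has type $(f,f,f)$. For finite $f$ this is Hilbert's syzygy
theorem. For $f=\infty$ the quotient by $n$ of the variables has flat
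dimension $n$, and we use Reminder~\ref{R:facts}(i) and (ii).
\item $R_2$ has type $(0,p,0)$. It exists by Proposition~\ref{P:0p0}.
\item $R_3$ has type $(0,1,i)$. It exists by Proposition~\ref{P:0p0} if
$i=0$, by Proposition~\ref{P:01i} if $1\leq i<\infty$, and by
Theorem~\ref{thm:main} if $i=\infty$.
\end{enumerate}
Each finitistic dimension of a finite product of rings is the maximum of its
values on the factors. Thus $R_1\times R_2\times R_3$ has type
\[
\big(f,\ \max\{f,p,1\},\ \max\{f,i\}\big)=(f,p,i).
\]
This proves the theorem.\qed

\end{document}
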